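\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathcal T}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{From hyperbolic to anti de Sitter geometry\\ on every closed orientable three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every closed orientable three-manifold has a hyperbolic cone structure which deforms, through real projective structures singular along a fixed link, into an anti de Sitter (AdS) structure with tachyon singularities. In particular, every such manifold carries an AdS structure with tachyons. The manifold is cut into thin layers, which pass through half-pipe geometry at different moments. We also show that the Hodgson--Kerckhoff infinitesimal rigidity theorem fails for tachyons.
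\end{abstract}

\section{Introduction}

Hyperbolic space $\HH^3$ and its Lorentzian counterpart $\mathrm{AdS}^3$ are both domains in $\mathbb{RP}^3$, and their isometries are projective maps. One may therefore try to deform a hyperbolic structure on a three-manifold into an AdS structure. Danciger \cite{Dan13} discovered how to do this when the structures are allowed to be singular along a link. A family of hyperbolic cone manifolds collapses onto a plane and, after projective rescaling, converges to a structure modeled on \emph{half-pipe} (HP) geometry. It then continues as a family of AdS manifolds with \emph{tachyons}, which are space-like singular curves whose meridians have Lorentz boosts as holonomy.

This mechanism works on very few manifolds. An HP structure induces a transversely hyperbolic foliation, so by a theorem of Thurston the underlying closed manifold is Seifert fibered or a torus bundle \cite[\S2.6]{Dan13}. Closed AdS three-manifolds without singularities are also Seifert fibered \cite{KR85,Kli96}. This might suggest that the connection between the two geometries is confined to a small part of three-manifold topology. We prove that it exists everywhere.

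\begin{Theorem}\label{main}
Let $N$ be a closed connected orientable three-manifold and let $\epsilon>0$. There are a link $\Sigma\subset N$ and a continuous path $\mathscr P_s$, $s\in[0,1]$, of real projective structures on $N$ with cone-like singularities along $\Sigma$, such that
\begin{itemize}
\item $\mathscr P_0$ is a hyperbolic cone structure with cone angles within $\epsilon$ of $2\pi$;
\item $\mathscr P_1$ is an AdS structure with tachyons of masses within $\epsilon$ of $0$.
\end{itemize}
On all but two components of $\Sigma$, the cone angle is less than $2\pi$ and the mass is negative.
\end{Theorem}

The end of the path already gives a Lorentzian version of the fact that every closed orientable three-manifold is a hyperbolic cone manifold.

\begin{Corollary}
Every closed orientable three-manifold has an AdS structure whose only singularities are tachyons along a link.
\end{Corollary}

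For fibered manifolds no exceptional components are needed.

\begin{Theorem}\label{bundles}
If $N$ fibers over the circle with fiber of genus at least two, then in Theorem~\ref{main} all cone angles may be taken less than $2\pi$ and all masses negative.
\end{Theorem}

By Agol's theorem \cite{Ago13}, this applies to a finite cover of any closed hyperbolic three-manifold.

\subsection{Transitions in layers}

Our paths do not change geometry at a single instant, as those of \cite{Dan13} do. The three geometries share a hyperbolic plane, so pieces of different geometries can be glued projectively along totally geodesic surfaces. We construct thin \emph{blocks}, homeomorphic to a surface times an interval, each of which undergoes Danciger's transition. In the HP state the top and bottom of a block are isometric. In a hyperbolic or AdS state they may differ by any sufficiently small amount. A long stack of blocks can thus realize any monodromy. Some blocks change geometry while the others carry the monodromy, and then they exchange roles. This proves Theorem~\ref{bundles}.

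A general $N$ is an open book, and the same method gives structures with a cusp at the binding. We fill the cusp as in Thurston's Dehn surgery theorem \cite{Thu80}. On the AdS side this requires a long space-like meridian, and the meridian we are given need not be space-like. The first exceptional component of $\Sigma$ corrects this by winding many times around the cusp and compressing its time direction. The second makes the filling compatible with the walls between different geometries. We do not know whether exceptional components are unavoidable, for example on $S^3$.

\subsection{Some context}

The earlier closed examples that we know come from Seifert fibrations and punctured torus bundles \cite{Dan13,Dan14}. Riolo--Seppi \cite{RS22} found transitions in dimension four, and Kozai \cite{Koz16} used HP geometry to regenerate hyperbolic cone structures on certain pseudo-Anosov mapping tori. The work closest to our blocks is Diaf's transition of doubled convex cores \cite{Dia23}. Its background is Kerckhoff's theory of lines of minima \cite{Ker92} and the study of small bending laminations by Bonahon \cite{Bon05} and Bonsante--Schlenker \cite{BS12}. We use Mess's description of AdS bending as a pair of opposite earthquakes \cite{Mes07}, and the wedge construction of tachyons \cite{BBS11}. Steering by Lie brackets is a standard idea from control theory.

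Hyperbolic cone manifolds with angles at most $2\pi$ are infinitesimally rigid relative to their angles \cite{HK98}. Danciger \cite[\S1.3]{Dan14} asked whether tachyon structures have a similar rigidity. At the infinitesimal level they do not.

\begin{Theorem}\label{flex}
There are closed AdS manifolds with tachyons of negative mass, regenerated from HP structures, that have non-trivial infinitesimal deformations fixing all masses.
\end{Theorem}

\noindent{\bf Organization of the paper.} Section~\ref{s:prelim} fixes the models and the deformation tools. Section~\ref{s:hp} constructs HP structures on thickened surfaces. Section~\ref{s:regen} regenerates them and proves Theorem~\ref{bundles}. Section~\ref{s:fill} proves Theorem~\ref{main}, and Section~\ref{s:flex} proves Theorem~\ref{flex}.

\section{Preliminaries}\label{s:prelim}

\subsection{The geometries $X_\kappa$}

We use the models of \cite[\S4.5]{Dan13}. For $\kappa\in\RR$ let $\BB_\kappa=\RR+\RR\tau$ with $\tau^2=-\kappa$. For $\zeta=x+\tau z$ write $\Re\zeta=x$, $\Im\zeta=z$ and $|\zeta|^2=x^2+\kappa z^2$. Hermitian $2\times2$ matrices over $\BB_\kappa$ form a copy of $\RR^4$, in which $x_4$ is the imaginary part of the off-diagonal entry. Those of positive determinant give the domain
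\[
X_\kappa=\{-x_1^2+x_2^2+x_3^2+\kappa x_4^2<0\}\subset\mathbb{RP}^3,
\]
on which $G_\kappa=\mathrm{SL}(2,\BB_\kappa)$ acts. This is hyperbolic, HP or AdS geometry as $\kappa$ is positive, zero or negative. The plane $\HH^2=\{x_4=0\}$ and the action of $\mathrm{SL}(2,\RR)$ do not depend on $\kappa$.

The matrices $\left(\begin{smallmatrix} q&\zeta\\ \bar\zeta&1\end{smallmatrix}\right)$ with $q=|\zeta|^2+y^2$, $y>0$, give \emph{half-space coordinates} $(\zeta,y)$. The metric is $(dx^2+\kappa\,dz^2+dy^2)/y^2$, and $(x,z,q)$ are affine coordinates on $\mathbb{RP}^3$. We write elements of the Lie algebra of $G_\kappa$ as quadratic vector fields in $\zeta$, and put
\[
Y_\sigma=(1+\sigma\zeta^2)\,\partial_\zeta,\qquad J_A=\zeta(1-\zeta/A)\,\partial_\zeta\quad(|A|^2>0).
\]
The field $J_A$ translates along the geodesic from $0$ to $A$. The map $\exp(\tau wJ_A)$ fixes that geodesic pointwise; we call it, and its conjugates, a \emph{turn} by $w$.

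Turning a half-plane of $\HH^2$ about its edge sweeps out a \emph{wedge} of size $w$. Removing the wedge and regluing gives a singular line of \emph{weight} $w$. It has cone angle $2\pi-w\sqrt\kappa$ if $\kappa>0$, and is a tachyon of mass $-w\sqrt{-\kappa}$ if $\kappa<0$. Cutting along the half-plane and inserting the wedge gives weight $-w$.

\subsection{Deforming cone-like structures}

A projective structure has a \emph{cone-like singularity} along a curve if, near each point of the curve, it consists of finitely many charts arranged around a projective line \cite[\S4.1]{Dan13}. A family is continuous if, locally in the parameter, it has finite atlases with continuously varying charts and transition maps. A continuous family of closed manifolds over an interval may be regarded as living on one pair $(N,\Sigma)$.

\begin{Proposition}[{\cite[\S4.3]{Dan13}}]\label{ET}
Let a cone-like structure with holonomy $\rho$ be given on a thickening of a compact manifold $M$, singular along disjoint circles and proper arcs. Let $\rho'$ be close to $\rho$. Suppose that under $\rho'$ each peripheral group preserves a line close to the original one, and that its meridian fixes this line pointwise. Then $\rho'$ is the holonomy of a nearby cone-like structure on $M$, depending continuously on $\rho'$ and the lines.
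\end{Proposition}

The cited statement concerns a knot in a closed manifold, so we recall why the proof gives this version. One replaces the developing map $D$ by $p\mapsto g(p)D(p)$, where $g(\gamma p)=\rho'(\gamma)g(p)\rho(\gamma)^{-1}$. Near a circle with meridian $\mathsf m$ and longitude $\mathsf l$, conjugate so that the two lines agree, and in cylindrical coordinates $(r,\theta,t)$ of period one put
\[
g=\rho'(\mathsf m)^\theta\rho'(\mathsf l)^t\rho(\mathsf l)^{-t}\rho(\mathsf m)^{-\theta}.
\]
For an arc omit the factors in $\mathsf l$. Our peripheral matrices have no negative eigenvalues, so principal powers may be used. The $\theta$-derivative of $g$ vanishes on the line, hence changes $\partial_\theta D$ by a small multiple of $r$. Elsewhere $g$ is built with a partition of unity, and is $C^1$-close to the identity in each chart.

The argument allows $\rho(\mathsf m)=1$. It is also local. If $M$ is assembled from finitely many types of pieces, and closeness is measured on transition maps, then the closeness required does not depend on the number of pieces. Finally, if the original structure is modeled on $X_\kappa$ and $\rho'$ lies in $G_{\kappa'}$ with $\kappa'$ near $\kappa$, then by compactness the new one is modeled on $X_{\kappa'}$.

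\subsection{Twisting and bending}\label{ss:bend}

Let $S$ be an oriented surface of genus at least two, closed or once punctured, and let $\TT$ be its Teichm\"uller space of finite area metrics. \emph{Curves} are essential simple closed curves. If $S$ is closed, put $\hT=\TT$ and $t_\infty=0$. If $S$ is punctured, let $\hT$ be the space of Fuchsian representations, not taken up to conjugacy, whose peripheral element is $\exp Y_0\colon\zeta\mapsto\zeta+1$. Conjugation by translations makes $\hT$ an $\RR$-bundle over $\TT$, with vertical field $t_\infty$. For small real $\sigma$, the nearby representations with peripheral element $\exp Y_\sigma$ form a manifold $\hT_\sigma$ with a similar field. We use local coordinates on these spaces which are analytic, also in $\sigma$, and in which $t_\infty$ is constant.

Twisting along a curve $c$, keeping the peripheral element fixed, is an analytic flow $E_c^t$. Its generator $t_c$ commutes with $t_\infty$. At each $m\in\TT$, the map $c\mapsto t_c(m)$ extends to a homeomorphism from compactly supported measured laminations to $T_m\TT$ (\cite[Theorem~5.1]{Thu86}, with the duality of \cite{Wol83}). Weighted curves are dense among measured laminations.

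\begin{Lemma}\label{span}
At every point of $\hT$ the vectors $t_c$ span the tangent space, and so do the brackets $[t_c,t_{c'}]$.
\end{Lemma}

\begin{proof}
By Poincar\'e duality a covector is a class $\alpha\in H^1(\pi_1S,\mathfrak{sl}(2,\RR))$. Up to non-zero constants, its value on $t_c$ is the $\alpha$-derivative of the length of $c$. If $c,c'$ meet once, at angle $\theta$, its value on $[t_c,t_{c'}]$ is the $\alpha$-derivative of $\cos\theta$ \cite{Wol83,Gol86}. The punctured case follows from the closed case by doubling $S$ and keeping the representation fixed on the second half.

Suppose the lengths of all non-separating curves are stationary. The trace ring is generated by curves running at most once over each handle \cite{Bul99}, and these are non-separating. So $\alpha=0$, which proves the first claim. Every non-separating curve is one of three curves in a one-holed torus that pairwise meet once. They bound a triangle whose sides are half their lengths. The sides of a hyperbolic triangle are smooth functions of its angles, so the second claim follows from the first.
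\end{proof}

An analytic function of real variables can be evaluated at $m+\tau v$ by its Taylor series, when $\kappa$ is small. Analytic identities persist, and the real and imaginary parts are analytic in $(m,v,\kappa)$. Thus a point $\rho=m+\tau v$ gives a representation into $G_\kappa$. The representation $E_c^{\tau w}\rho$ is obtained by \emph{bending}: cut the flat bundle along $c$, and reglue by a turn by $w$ about the axis of $\rho(c)$.

\begin{Definition}
A \emph{word} is a sequence of curves $c_1,\dots,c_r$ with positive weights $w_1,\dots,w_r$. Its link is $\bigcup_i c_i\times\{i\}\subset S\times\RR$. We put $\Phi_w^t=E_{c_r}^{tw_r}\circ\dots\circ E_{c_1}^{tw_1}$.
\end{Definition}

Bending $\rho$ along the letters in order gives flat bundles on the successive layers, and consecutive ones agree away from $c_i$. They define a flat $G_\kappa$-bundle on the link complement, equal to $\rho$ at the bottom and $\Phi_w^\tau\rho$ at the top, whose meridians are turns by $w_i$.

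\section{Half-pipe structures on thickened surfaces}\label{s:hp}

\subsection{Heights}

Write $X_0=\HH^2\times\RR$ with coordinates $(p,h)$, where $p$ lies in the hyperboloid in $\RR^{2,1}$. Non-vertical lines and planes are graphs of linear functions of $p$. A turn about the geodesic with unit normal $\nu$ is $h\mapsto h\pm w\langle p,\nu\rangle$.

Fix $m\in\hT$ and make all curves geodesic. For a unit tangent vector $u$ put
\[
G_c(u)=\tfrac12\sum e^{-|t|}\sin\theta,
\]
summing over the times $t$ at which the geodesic through $u$ crosses $c$, at angle $\theta$. This function is bounded. Along each geodesic it is the unique bounded solution of
\begin{equation}\label{ode}
G_c''=G_c-\sum\sin\theta\,\delta_t .
\end{equation}
Call a word \emph{balanced} if $\sum w_it_{c_i}(m)$ vanishes in $T\TT$.

\begin{Lemma}\label{thick}
For a balanced word, $\sum_i w_iG_{c_i}(u)$ is a positive function $\ell(p)$ of the base point $p$ of $u$ alone. Near any point $p_0$, the function $\ell+\frac12\sum_{c_i\ni p_0}w_i|\langle p,\nu_i\rangle|$ is linear.
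\end{Lemma}

\begin{proof}
On $\HH^2$ there is a function $\ell$ with the last property, unique up to adding a linear function. Its failure to be invariant is a cocycle in $\RR^{2,1}\cong\mathfrak{sl}(2,\RR)$, which up to sign is the cocycle of $\sum w_it_{c_i}$. So $\ell$ can be chosen invariant. It is then bounded, since in a cusp it is a multiple of $1/y$. Along each geodesic it solves the same equation as $\sum w_iG_{c_i}$, so the two agree. Choosing $u$ to point towards $c_1$ shows positivity.
\end{proof}

The \emph{height} of the $j$th letter is the function $h_j=\sum_{i<j}w_iG_{c_i}$ on $c_j$, evaluated on its tangent vectors. Thus $h_1=0$ and $h_r=\ell$. Call a balanced word \emph{ordered} if $0<h_j<\ell$ for $1<j<r$, and if $h_i(p)<h_j(p)$ whenever $i<j$ and $p\in c_i\cap c_j$.

\begin{Proposition}\label{hp}
An ordered word defines an HP structure on $S\times\RR$, singular along its link with weights $w_i$, whose holonomy is that of the bending construction. The region $0\le h\le\ell$ has totally geodesic boundary, containing the first and last components of the link.
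\end{Proposition}

\begin{proof}
Let $\Sigma_j$ be the graph of $h_j$ over $c_j$. By the ordering, interpolating heights linearly is an isotopy from $\bigcup\Sigma_j$ to the link of the word. Near a point $(p_0,h_0)$ off the link use the chart
\[
(p,h)\mapsto\Big(p,\ h+\tfrac12\sum w_i|\langle p,\nu_i\rangle|\Big),
\]
summing over those $i$ with $p_0\in c_i$ and $h_i(p_0)<h_0$. Overlapping charts differ by linear functions, so this is an HP structure. Comparing the charts above and below $\Sigma_j$ shows that a wedge of size $w_j$ has been removed there. By \eqref{ode}, the height of $\Sigma_j$ in an adjacent chart solves $f''=f$, so $\Sigma_j$ is straight.

The transition across the vertical strip above $\Sigma_j$ is a turn by $w_j$. Since HP turns commute, the holonomy is that of the bending construction; we fix the direction of the twist flows so that the signs agree. The surface $h=0$ is planar in the charts below it. The surface $h=\ell$ is planar in the charts above it, by Lemma~\ref{thick}.
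\end{proof}

\subsection{Words with enough freedom}

In our coordinates, Taylor expansion gives $\Phi_w^t=\mathrm{id}+tV+t^2Q+O(t^3)$, where
\begin{equation}\label{VQ}
V=\sum_iw_it_{c_i},\qquad Q=\tfrac12DV(V)+\tfrac12\sum_{i<j}w_iw_j[t_{c_i},t_{c_j}].
\end{equation}
The term $Q$ will measure the difference between the top and bottom of a block.

\begin{Proposition}\label{word}
Let $m\in\hT$ and let $a,a'$ be curves. There is a word beginning with $a$ and ending with $a'$, ordered at $m$, such that $Q(m)=0$ and $(V(m),Q(m))$ is a submersion as a function of $w_2,\dots,w_{r-1}$.
\end{Proposition}

\begin{proof}
By Section~\ref{ss:bend} there is a finite set of curves $\mathcal C\ni a,a'$ such that the $t_c$ span $T_m\hT$, their brackets span $T_m\hT$, and their projections positively span $T\TT$. Choose a weighted curve $\lambda$ and a measured lamination $\mu_\infty$, both crossing every curve of $\mathcal C$, with $t_\lambda+t_{\mu_\infty}=0$ in $T\TT$. This is possible because crossing is an open dense condition and $\mu_\infty$ depends homeomorphically on $\lambda$. Let $\mu$ be a weighted curve approaching $\mu_\infty$; the notation $o(1)$ refers to this limit.

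\smallskip\noindent\emph{The word.} Let $[c]$ be the syllable $\lambda\,c\,\mu\,\mu\,\lambda$, in which $c$ is called a \emph{light} letter. Adjacent equal letters are always merged by adding their weights. Put
\[
U_1=\prod_{c\ne c'\in\mathcal C}[c][c'][c],\qquad U_2=\prod_{c\in\mathcal C}[c],\qquad U=U_1U_2,
\]
and let $\overline U$ be $U$ read backwards. We first work with $U\overline U$.

Move weight from the second $c$ to the first in a factor $[c][c'][c]$ of $U_1$. This leaves the vector field $V$ unchanged. By \eqref{VQ} it changes $Q$ at the rate $\sum w_j[t_c,t_{c_j}]$, summed over the letters in between. If the weights of $\lambda$ and $\mu$ were zero, these vectors would span $T_m\hT$. They depend linearly on the weights, so they span for generic weights of $U_1$.

Choose such weights, with the light ones positive and $o(1)$, and with those of $\lambda,\mu$ perturbed so little that all the functions $w_iG_{c_i}$ and vectors $w_it_{c_i}$ change by $o(1)$. By positive spanning, choose positive light weights of size $o(1)$ in $U_2$ to balance $U$. Then $(V,Q)$ is a submersion at $U\overline U$. The bracket sum in \eqref{VQ} vanishes because the word is a palindrome. Also $V(m)$ is a multiple of $t_\infty$, so $DV(V)=0$ at $m$. Hence $Q(m)=0$.

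\smallskip\noindent\emph{The ordering.} Let $H$ be $\ell$ divided by twice the number of syllables, and include the weights in $G_\lambda,G_\mu$. Lemma~\ref{thick} gives
\[
G_\lambda(u)+G_\mu(u)=H(p)+o(1),
\]
uniformly in $u$. All our curves lie in a fixed compact set. Pointing $u$ at the nearest point of $\lambda$ shows that $H$ is bounded below there by a positive constant independent of $\mu$. Along a light curve $c$, both $G_\lambda$ and $G_\mu$ have such a lower bound. For $G_\mu$ this holds because the weighted sum of $\sin\theta$ over $c\cap\mu$ tends to the positive integral $\int_c\sin\theta\,d\mu_\infty$.

Since $G_\lambda$ vanishes along $\lambda$ and $G_\mu$ along $\mu$, the heights of the successive merged copies of $\lambda$ and $\mu$ are $0,H,2H,3H,\dots$, up to $o(1)$. A light letter lying between the copies of heights $jH$ and $(j+1)H$ has height $jH+G_\lambda+o(1)$ or $jH+G_\mu+o(1)$. So $U\overline U$ is ordered when $\mu$ is close to $\mu_\infty$. Fix such a $\mu$.

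\smallskip\noindent\emph{The ends.} Add $a$ at the beginning and $a'$ at the end with small positive weights, and restore the values of $V(m),Q(m)$ using the submersion. The strict inequalities persist. The first copy of $\lambda$ now has positive height because it crosses $a$. The last has height less than $\ell$ because it crosses $a'$.
\end{proof}

\section{Regeneration and surface bundles}\label{s:regen}

\subsection{Blocks}

Fix a word as in Proposition~\ref{word}, at a point $m_*$, and write $V(m_*)=\Delta t_\infty$. In the punctured case the cusp of the region $0\le h\le\ell$ is $\{0\le z\le\Delta\}$, so $\Delta>0$.

\begin{Lemma}\label{control}
For $(\rho,\sigma,\kappa,v,\xi)$ near $(m_*,0,0,\Delta t_\infty,0)$, where $\rho$ is a $\BB_\kappa$-valued point of $\hT_\sigma$ and $v,\xi$ are real, there are weights $w$ near the given ones, depending analytically on these data, with
\[
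\Phi_w^\tau\rho=\rho+\tau v-\kappa\xi .
\]
\end{Lemma}

\begin{proof}
Separate the odd and even powers of $t$ in $\Phi_w^t$, and use $\tau^2=-\kappa$. This gives $\Phi_w^\tau\rho-\rho=\tau v-\kappa\xi$ with $v,\xi$ real and analytic in $(w,\rho,\sigma,\kappa)$. At $\rho=m_*$, $\sigma=\kappa=0$ they equal $V(m_*),Q(m_*)$. Apply the implicit function theorem.
\end{proof}

\begin{Proposition}\label{block}
For $(m,\kappa,\xi)$ near $(m_*,0,0)$ there is a continuous family of $X_\kappa$-structures on $S\times[0,1]$, singular along the link of the word with positive weights. The bottom and top are totally geodesic, have real holonomies $m$ and $m-\kappa\xi$, and contain $a$ and $a'$ respectively. In the punctured case the cusp is $\{0\le z\le\Delta,\ y\ge y_0\}$ modulo $\zeta\mapsto\zeta+1$.
\end{Proposition}

\begin{proof}
Take the weights of Lemma~\ref{control} with $\rho=m$, $\sigma=0$ and $v=\Delta t_\infty$. Bending gives a representation into $G_\kappa$ close to the holonomy in Proposition~\ref{hp}. Apply Proposition~\ref{ET} to a compact neighborhood of the region $0\le h\le\ell$, with the cusp truncated.

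Below the link the holonomy is $m$, which preserves $\HH^2$. The preimage of this plane includes a surface close to $\{h=0\}$. That surface contains the first singular curve, whose axis lies in the plane. Above the link the holonomy is conjugate in $G_\kappa$ to the real representation $m-\kappa\xi$, and the same argument applies. Cut along these two surfaces.

In the punctured case the conjugating element is the translation by $\tau\Delta$. Cut also along the preimage of a horosphere $y=y_0$, and attach the standard cusp.
\end{proof}

We call these manifolds \emph{blocks}, and call $-\kappa\xi$ the \emph{drift}. Suppose the top of one block and the bottom of another have the same real holonomy and the same singular curve. Normalize both to lie in $\HH^2$, with the blocks on opposite sides, and glue by the identity. This is a projective gluing even if the two values of $\kappa$ differ. Along the common curve two sectors are joined around a line, so the singularity is cone-like. If the values of $\kappa$ agree, the result is an $X_\kappa$-structure and the two weights add.

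\subsection{Chains}\label{ss:chain}

Fix a path in $\hT$ from $m$ to $m'$, and curves $a,a'$. Cover the path by finitely many convex coordinate neighborhoods supplied by Proposition~\ref{block}, for words from $a$ to $a$. At $m'$ choose also a word from $a$ to $a'$. Let $\kappa_0\le1$ be positive and small enough for all these words. A block with $|\kappa|=\kappa_0$ can have any sufficiently small drift. Subdivide the path by points $m=m_0,m_1,\dots,m_J=m'$ so finely that each step lies in one neighborhood and is well within the allowed drift.

Choose continuous functions $\kappa_A(s),\kappa_B(s)$ on $[0,1]$ as follows, and put $\kappa=(2\kappa_A+\kappa_B)/3$.
\begin{center}
\begin{tabular}{c|ccc}
 & first third & middle third & last third\\\hline
$\kappa_A$ & $\kappa_0\to-\kappa_0$ & $-\kappa_0$ & $-\kappa_0$\\
$\kappa_B$ & $\kappa_0$ & $\kappa_0$ & $\kappa_0\to-\kappa_0$
\end{tabular}
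\end{center}
Realize each step by a \emph{triple} of blocks with the same word and with parameters $\kappa_A,\kappa_B,\kappa_A$. During the first third the middle block carries all the drift. During the middle third the drift is transferred linearly to the first block, where it then stays. So a block has zero drift whenever its parameter is changing.

A \emph{chain} is the stack of all these triples, preceded and followed by one block with parameter $\kappa$ and zero drift. The last block uses the word from $a$ to $a'$. A chain is a continuous family of cone-like structures on $S\times[0,1]$, singular along a fixed link. It is modeled on $X_{\kappa_0}$ at $s=0$ and on $X_{-\kappa_0}$ at $s=1$, with all weights positive.

\begin{proof}[Proof of Theorem~\ref{bundles}]
Let $S$ be the fiber and $\phi$ the monodromy. Take a chain from $(m,a)$ to $(\phi m,\phi a)$, and glue its top to its bottom by the isometry in the class of $\phi^{-1}$. The resulting manifold is $N$. The words were chosen before $\kappa_0$, so the numbers $w\sqrt{\kappa_0}$ can be made smaller than $\epsilon$.
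\end{proof}

\section{Filling in the binding}\label{s:fill}

Let $N$ be any closed connected orientable three-manifold. It has an open book decomposition with connected binding \cite{Mye78}. After stabilizing, the page is a once punctured surface $S$ of genus at least three. The monodromy $\phi$ gives an automorphism of $\pi_1S$ fixing the peripheral element, and so acts on $\hT$.

Fix $m\in\hT$. Choose a curve $a$ and two simple geodesics $\alpha,\alpha'$ running from the cusp to itself, all three disjoint, such that $S\setminus(\alpha\cup\alpha')$ is connected and has positive genus. For instance, take them in three different handles.

\subsection{The cusp}

Build two chains with the same $\kappa_0$: a chain $W$ from $(m,a)$ to $(m+t_\infty,a)$, and a chain $W_0$ from $(m,a)$ to $(\phi m+t_\infty,\phi a)$. Let $M_k$ be the cyclic concatenation of $W_0$ and $k-1$ copies of $W$. It is homeomorphic to the complement of the binding. We call the $k$ surfaces where the chains meet \emph{junctions}. Each contains a copy of $\alpha$ and $\alpha'$, disjoint from the singular locus.

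Although a triple mixes two geometries, its cusp belongs to the single geometry $X_\kappa$. Let $Z_\kappa$ be the matrix by which $\tau Y_\sigma$ acts on $\RR^4$.

\begin{Lemma}\label{triple}
Let $\Delta>0$. For small $\sigma$ there are numbers $h,h'$, depending continuously on $(s,\sigma)$ and equal to $\Delta$ when $\sigma=0$, such that
\[
\exp(hZ_{\kappa_A})\exp(h'Z_{\kappa_B})\exp(hZ_{\kappa_A})=\exp(3\Delta Z_\kappa).
\]
\end{Lemma}

\begin{proof}
In the splitting $\RR^4=\RR^{2,1}\oplus\RR$ we have $Z_\kappa=E+\kappa F$, where $E\colon\RR^{2,1}\to\RR$ and $F\colon\RR\to\RR^{2,1}$ do not depend on $\kappa$. The scalar $EF$ is a constant multiple of $\sigma$. So $E,F,[E,F]$ span a Lie algebra, which is the Heisenberg algebra when $\sigma=0$.

The reflection in $x_4$ negates $E$ and $F$, fixes $[E,F]$, and inverts the product on the left. Hence the logarithm of that product has the form $pE+qF$. The analytic function $q-\kappa_Ap$ vanishes when $\kappa_A=\kappa_B$, so it equals $(\kappa_B-\kappa_A)q'$ with $q'$ analytic. At $\sigma=0$ we have $(p,q')=(2h+h',h')$. Solve $(p,q')=(3\Delta,\Delta)$ by the implicit function theorem.
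\end{proof}

For $\sigma=0$, the map $\exp(hZ_\kappa)$ is $(x,z,q)\mapsto(x,z+h,q+2\kappa hz+\kappa h^2)$. So the cusps of the blocks in a chain fit together into a region of the form $\{0\le z\le\Delta_j,\ q-x^2\ge f(z)\}$, where $f$ is bounded and $\Delta_j$ is the total thickness of the $j$th chain. This region contains a standard cusp of $X_\kappa$. By Lemma~\ref{triple}, the next chain is attached by the translation $1+\tau\Delta_j$ in $G_\kappa$.

Thus, for some $y_0$ independent of $s$ and $k$, the cusp of $M_k$ contains $\{y\ge y_0-1\}\subset X_\kappa$ modulo the translations
\begin{equation}\label{lattice}
1\qquad\text{and}\qquad k+\tau\sum_j\Delta_j .
\end{equation}
Conjugation by the second translation induces the monodromy on $\pi_1S$, so it is the meridian of the binding.

Let $\Delta_W$ be the thickness of $W$. By adding triples with zero drift to $W_0$, arrange that $\Delta_j\ge\Delta_W$ for all $j$. Put
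\[
c=\Delta_W-\tfrac12\min(\Delta_W,1),\qquad d_j=\Delta_j-c .
\]
Then $c>0$, every $d_j$ is positive, and $d_j\le\frac12$ for the copies of $W$.

\subsection{Extending deformations of the cusp}

Truncate $M_k$ at $y=y_0+3$, and let $C=\{y_0\le y\le y_0+3\}$. At each junction the ends of $\alpha,\alpha'$ cross $C$ in four \emph{marked segments}, parallel to the $y$-axis, at positions $x=x_\pm,x'_\pm$.

Cover $C$ by small boxes, in finitely many patterns up to translation, each either centered on a marked segment or with closure disjoint from them. Call a second $X_\kappa$-structure on $C$, singular along the marked segments, \emph{$\delta$-close} if each box embeds in a model by an $X_\kappa$-map within $\delta$ of the inclusion. The model is $X_\kappa$ for an unmarked box. For a marked box it is $X_\kappa$ with a wedge of size less than $\delta$ inserted, and we measure distances after collapsing the wedge.

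\begin{Proposition}\label{extend}
There is $\delta>0$, independent of $k$, with the following property. Let $C'_s$ be a continuous family of $\delta$-close $X_{\kappa(s)}$-structures on $C$. Suppose that
\begin{enumerate}
\item the two ends of each copy of $\alpha$ or $\alpha'$ have equal weights;
\item between consecutive junctions, the peripheral loop of $S$ has real trace.
\end{enumerate}
Then there is a continuous family of cone-like projective structures on $M_k$, singular along the old link and the copies of $\alpha,\alpha'$, in which a neighborhood of the torus $\{y=y_0+1\}$ embeds projectively in $C'_s$ by a map close to the inclusion. At $s=0$ and $s=1$ they are modeled on $X_{\kappa_0}$ and $X_{-\kappa_0}$, the embeddings are isometric, and the old weights change arbitrarily little if $\delta$ is small.
\end{Proposition}

\begin{proof}
The transition maps between the boxes define a flat $G_\kappa$-bundle on the complement of the marked segments in $C$, close to the original one. We extend this bundle over $M_k$.

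\smallskip\noindent\emph{The junctions.} Let $S_0$ be the truncated page. Along its boundary we are given the holonomy just below the junction, and four lines at the ends of the arcs. Each arc, closed up along $\partial S_0$, gives an element of $\pi_1S_0$ whose original holonomy carries the line at one end to the line at the other. Choose nearby elements of $G_\kappa$ doing the same for the new lines. This gives a representation of the fundamental group of the graph $\Gamma=\partial S_0\cup\alpha\cup\alpha'$.

It extends to a representation of the free group $\pi_1S_0$ close to $m$, because restriction to $\Gamma$ is a submersion. Indeed, the cokernel of its derivative is $H^2(S_0,\Gamma)\cong H_0(S_0\setminus\Gamma)$ with adjoint coefficients. This vanishes since $S_0\setminus\Gamma$ is connected and has non-elementary holonomy. Now bend along $\alpha$ and $\alpha'$ by the given turns about the given lines. By (1), the result agrees with the bundle on $C$. The arcs miss $a$, so the bendings along $a$ on the two sides of the junction still have a common axis.

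\smallskip\noindent\emph{The chains.} We now have representations $\rho_-$ and $\rho_+$ at the bottom and top of each chain. Compared along the side annulus, they have the same peripheral element. By (2), that element is conjugate to some $\exp Y_\sigma$ with $\sigma$ real, by an element of $G_\kappa$ near the identity; to see this, put both matrices in companion form. So $\rho_\pm$ are $\BB_\kappa$-valued points of $\hT_\sigma$ near the original ones.

Apply Lemma~\ref{control} to each block in turn. Choose $v$ in the first block so that its output is $\Re\rho_-$ plus the original multiple of $\tau t_\infty$. In each triple, take $v$ to be $ht_\infty,h't_\infty,ht_\infty$ as in Lemma~\ref{triple}, and take drifts near the original ones which lead, over the whole chain, from $\Re\rho_-$ to $\Re\rho_+$. A small extra drift $\eta$ in a triple is obtained, continuously in $s$, by adding
\[
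-\frac{\kappa_A\,\eta}{\kappa_A^2+\kappa_B^2}\qquad\text{and}\qquad-\frac{\kappa_B\,\eta}{\kappa_A^2+\kappa_B^2}
\]
to $\xi$ in its first two blocks. At every wall between blocks the representation is real after the indicated conjugation. So the flat bundles can be glued as before, and the two bendings there fix a common line. By Lemma~\ref{triple}, the total conjugation across the triples is the original amount of the flow of $\tau Y_\sigma$ in $G_\kappa$. Finally choose $v$ in the last block so that its output is $\rho_+$.

\smallskip\noindent\emph{The structure.} All these choices can be made continuously in $s$, and there are only finitely many types of junctions and chains. So for small $\delta$, independent of $k$, Proposition~\ref{ET} realizes the extended bundle by a cone-like structure. At $s=0,1$ all blocks have the same parameter, and the holonomy lies in $G_{\pm\kappa_0}$.

On slightly smaller boxes, this structure and $C'_s$ have charts into the same models, with the same transition maps, all close to the inclusions. Composing one chart with the inverse of the other gives maps that agree on overlaps. They form the required embedding.
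\end{proof}

\subsection{The solid torus}

It remains to find a family of solid tori whose collars satisfy Proposition~\ref{extend}. We will choose three large integers $n'$, $n$ and $k$, in this order. All estimates are uniform in $s$.

\smallskip\noindent\emph{A smooth solid torus.} Put $T=k+\tau\sum d_j$. Since $|\kappa|\le1$ and all but one of the $d_j$ are at most $\frac12$, we have $|T|^2\ge k^2/2$ for large $k$. Define
\[
D_k(\zeta,y)=\exp(\zeta\,Y_{\pi^2/T^2})\cdot(0,y),\qquad 0<y<|T|/\pi ,
\]
where the formula for $Y_\sigma$ is used with $\sigma\in\BB_\kappa$. Scaling by $\pi/T$, which is an isometry because $|T|^2>0$, conjugates $\zeta Y_{\pi^2/T^2}$ to $(\pi\zeta/T)Y_1$. For real $t$, the map $\exp(tY_1)$ rotates by $2t$ about the line normal to $\HH^2$ at $(0,1)$, and $\exp(\tau tY_1)$ translates along that line. So $D_k$ is a system of cylindrical coordinates, in which $\zeta\mapsto\zeta+T$ is one full rotation. The map $\zeta\mapsto\zeta+1$ moves points of the axis, because $\Im(1/T)\ne0$.

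Dividing by these two translations and adding the axis gives a non-singular $X_\kappa$ solid torus $R$ with meridian $T$. As $k\to\infty$, the map $D_k$ converges smoothly to the identity on compact subsets of $\{y\ge0\}$. So $R$ approximates a cusp. It differs from the cusp \eqref{lattice} in that the $j$th layer has thickness $d_j$ instead of $d_j+c$.

\smallskip\noindent\emph{Restoring the thickness.} Let $z_j=\sum_{i<j}d_i$. In the standard half-space, let $\Pi_j$ be the totally geodesic half-plane lying over the segment
\[
\text{from }\ x_++\tau z_j\ \text{ to }\ x_-+n+\tau z_{j+1}
\]
and bounded by the geodesic with these endpoints. Since $d_j>0$, the closure of $\Pi_j$ is disjoint from its translates by non-zero integers. It meets the levels $z_j,z_{j+1}$ only at the two ideal endpoints, and $x_+\not\equiv x_-$ modulo $1$. So all translates of all the $\Pi_j$ have disjoint compact closures. For $k$ large compared with $n$, they persist as disjoint embedded half-planes in $R$.

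Insert a wedge of size $w=6c/n^2$ along each of them, and call the resulting solid torus $R'$. Let $P_j$ be the holonomy in $R'$ of the peripheral loop of $S$ in the $j$th layer, at bounded height $y$.

\begin{Lemma}\label{wedge}
Fix $y_1>y_0$. If $n$ is large and $k$ is then large enough, the part $y_0\le y\le y_1$ of $R'$ is arbitrarily close to the corresponding part of the cusp of $M_k$, by an identification preserving the meridian. Moreover
\[
\Im\tr P_j=-\frac wn\,(1+o(1)).
\]
\end{Lemma}

\begin{proof}
For fixed $n$ everything converges as $k\to\infty$, and only finitely many local patterns occur. So we may compute in the standard half-space. Move the first endpoint of $\Pi_j$ to $0$, and the second to $A=n+O(1)$.

At bounded $(x,y)$, a segment parallel to the $z$-axis through the $j$th layer crosses, in order, the translates of $\Pi_j$ by $-i$, for $i$ from $O(1)$ to $n+O(1)$. The turn across the $i$th wedge has generator
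\[
\tau w(\zeta+i)\Big(1-\frac{\zeta+i}{A}\Big)\partial_\zeta=\tau w\,i\Big(1-\frac in\Big)\partial_\zeta+O(n^{-2}),
\]
with the error measured in the Lie algebra. Hence a product of consecutive turns is within $O(1/n)$ of a $z$-translation by the corresponding sum of the numbers $w\,i(1-i/n)$. The sum over the whole layer is $wn^2/6+O(1/n)=c+O(1/n)$.

Give the wedge over a point of $\Pi_j$ a thickness equal to the $z$-component there of the generator of the turn. This thickness is continuous, is positive off the edge of $\Pi_j$, and vanishes on the edge. Stacking the wedges and the pieces of $R$ along $z$-lines defines a new coordinate $z$ on this part of $R'$. The $j$th layer has thickness $\Delta_j+O(1/n)$ in this coordinate. Rescale it to $\Delta_j$. The singular lines are then within $O(1/n)$ of the marked segments, and we move them there by a small isotopy. This is the required identification.

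By the estimate on products of turns, the developing map on each unmarked box is within $O(1/n)$ of the inclusion. In a marked box, the part between the nearest sheets above and below the singular line is already a part of the model. Beyond those sheets the developed $z$-lines remain nearly parallel to the $z$-axis and so move away from the wedge. Thus the developing map extends to a local isomorphism from the whole box to the model. In both cases we have a local homeomorphism uniformly close to the inclusion. It has degree one, and is therefore injective on a slightly smaller box. Starting with slightly larger boxes proves the first claim.

The peripheral loop crosses one wedge, so $\tr P_j=\tr\big(\exp(Y_0)\exp(-\tau wJ_A)\big)$. As a matrix,
\begin{equation}\label{trace}
\exp(-\tau wJ_A)=\cosh(\tau w/2)-\tau\widehat wJ_A,\qquad \tr\big(\exp(Y_0)J_A\big)=1/A,
\end{equation}
where $\cosh(\tau w/2)$ and $\widehat w=w+O(w^3)$ are real. So $\Im\tr P_j=-\widehat w\,\Re(1/A)$.
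\end{proof}

\noindent\emph{Making the traces real.} The solid torus $R'$ does not satisfy condition (2) of Proposition~\ref{extend}. We correct this with a second family of wedges, winding in the opposite direction. In the $j$th layer of the cusp of $M_k$, take a half-plane $\Pi'_j$ as above, over the segment which starts at $x'_+$ on the lower junction and has displacement
\[
A'_j=x'_--x'_+-n'+r_j+\tau\Delta_j .
\]
For large $n'$ we can choose $r_j=O(1/n')$, continuously in $s$, so that $\Re(1/A'_j)=-\gamma<0$ is independent of $j$. The derivative of $\Re(1/A_j')$ with respect to $r_j$ is non-zero. Fix $n'$ so large that, inside $C$, the edges of these half-planes are much closer than $\delta$ to the marked segments of $\alpha'$.

Apply Lemma~\ref{wedge} with $y_1=n'$. The part $y\ge y_0$ of $\Pi'_j$ is compact, embedded, and contained in the open $j$th layer. So for large $n$ and $k$ it persists in $R'$, away from the singular lines, and it continues to do so when $r_j$ is varied slightly. Insert along it a wedge of size $w'$, where $\widehat{w'}=w/(n\gamma)$.

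The peripheral holonomy becomes $P_j\exp(-\tau w'J_{A_j'})$, in a frame in which $P_j\to\exp Y_0$. By \eqref{trace} and Lemma~\ref{wedge},
\[
\frac1{\widehat{w'}}\,\Im\tr\big(P_j\exp(-\tau w'J_{A'_j})\big)\ \longrightarrow\ -\gamma-\Re(1/A'_j)
\]
in the $C^1$ topology, as a function of $r_j$. The limit has a simple zero at the chosen $r_j$. So a small change of $r_j$, continuous in $s$, makes the trace exactly real.

Call the resulting solid torus, truncated at $y=y_0$, $R''$. As $n\to\infty$ with $n'$ fixed, we have $w'\to0$. So for large $n$, and then large $k$, the collar $y_0\le y\le y_0+3$ of $R''$ is $\delta$-close to $C$. It has weight $-w$ at both ends of each copy of $\alpha$, and weight $-w'$ at both ends of each copy of $\alpha'$. It therefore satisfies both conditions of Proposition~\ref{extend}.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
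Apply Proposition~\ref{extend} to the collars of the solid tori $R''$. The torus $\{y=y_0+1\}\subset M_k$ maps to an embedded torus in the collar of $R''$, homotopic to a level torus and hence parallel to it. Cut both manifolds along this torus, and glue the compact side of $M_k$ to the side of $R''$ containing the core. The meridian of $R''$ is the meridian \eqref{lattice} of the binding, so the result is $N$.

The pieces and gluing maps vary continuously with $s$, and so define a path $\mathscr P_s$ of cone-like projective structures on a fixed pair $(N,\Sigma)$. It is modeled on $X_{\kappa_0}$ at $s=0$ and on $X_{-\kappa_0}$ at $s=1$. The copies of $\alpha$ and the edges of the $\Pi_j$ join into one knot, of weight $-w$. The copies of $\alpha'$ and the edges of the $\Pi'_j$ join into a second, of weight $-w'$. All other weights are positive and bounded independently of $\kappa_0$. Choosing $\kappa_0$ small at the outset gives the bound $\epsilon$.
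\end{proof}

\section{A failure of rigidity}\label{s:flex}

\begin{proof}[Proof of Theorem~\ref{flex}]
Let $S$ be closed. Take a block at $m$ with $a=a'$ and zero drift, and glue its top to its bottom. As $\kappa$ varies this is a transition on $S\times S^1$ through an HP structure.

Put $\kappa=-t^2$. Sending $\tau$ to $(t,-t)$ identifies $\BB_\kappa$ with $\RR\times\RR$, and splits the holonomy into a left and a right factor. On the left factor, passing once through the block applies the symplectic map $F_t=\Phi^t_w$, which fixes $m$. Here $w$ depends analytically on $t^2$, so
\[
dF_t(m)=I+t\,DV(m)+O(t^2).
\]
The field $V$ is Hamiltonian for the weighted length of the word \cite{Wol83}. This function has positive definite Hessian at its critical point $m$ \cite{Wol87}. For small $t>0$, the infinitesimally symplectic matrix $t^{-1}\log dF_t(m)$ therefore has a definite quadratic Hamiltonian. Its eigenvalues are consequently imaginary and non-zero.

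So $dF_t(m)$ has an eigenvalue $e^{i\vartheta(t)}$, with $\vartheta$ continuous and $\vartheta(t)/t$ tending to a positive limit. For each large integer $q$ there is a small $t$ with $\vartheta(t)=2\pi/q$, and then $d(F_t^q)(m)$ fixes a non-zero real vector.

In the $q$-fold cyclic cover, deform the left holonomy of a fiber by this vector, keep the right holonomy fixed, and bend with the same weights. The deformation closes up to first order, and every meridian remains a boost of the same mass. It is non-trivial because its restriction to the fiber is non-trivial.
\end{proof}

\end{document}
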